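\documentclass[titlepage,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qa}{Q_{\rm adv}}
\newcommand{\Qr}{Q_{\rm rec}}
\newcommand{\ou}{\overline u}
\newcommand{\uu}{\underline u}
\newcommand{\dist}{\mathop{\rm dist}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Crystallographic Pinning of Contact Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-phase Bernoulli problem in a periodic medium, a model for the contact line of a liquid on a patterned surface. In each direction the slopes of the plane-like solutions fill an interval, the pinning interval. Feldman predicted that for a generic medium this interval jumps at every rational direction. We prove that it jumps at a rational direction if and only if it is not a single point there, we bound the jump from below, and we deduce the prediction. The results hold in dimensions two through six, and in every dimension for media of low contrast. The proof examines the heteroclinic connection which arises as a limit of slightly tilted fronts, and shows that its far field cannot exist at an endpoint of the pinning interval.
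\end{abstract}

\section{Introduction}

This paper concerns stationary fronts for the one-phase Bernoulli problem
\begin{equation}\label{B}
\Delta u=0\ \hbox{ in }\Omega(u)=\{u>0\},\qquad |\nabla u|=Q(x)\ \hbox{ on }\partial\Omega(u),
\end{equation}
where $u:\R^d\to[0,\infty)$ and $d\ge2$. The coefficient $Q$ is positive, $\Z^d$-periodic, and of class $C^2$. When $d=2$, one may regard $u$ as the height of a thin layer of liquid on a patterned plate. The free boundary $\partial\Omega(u)$ is then the contact line, and $Q$ prescribes the contact angle. Problem \eqref{B} is the Euler-Lagrange equation of
$$
J(u;B)=\int_B E(u)\,dx,\qquad E(u)=|\nabla u|^2+Q^2\,1_{\{u>0\}}.
$$
We write $q_0=\min Q$, $q_1=\max Q$, and $\bar Q=(\int_{[0,1]^d}Q^2)^{1/2}$. Solutions, subsolutions, and supersolutions are continuous and are understood in the viscosity sense \cite{CS}. In particular a supersolution is superharmonic in $\Omega(u)$ and satisfies $|\nabla u|\le Q$ on $\partial\Omega(u)$.

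A function $u$ is {\bf plane-like}, with direction $e\in S^{d-1}$ and slope $\alpha>0$, if
$$
(\alpha\,x\cdot e-C)_+\le u(x)\le(\alpha\,x\cdot e+C)_+
$$
for some $C$. It is {\bf Birkhoff} if in addition $u(\cdot+k)\ge u$ for all $k\in\Z^d$ with $k\cdot e\ge0$. The direction $e$ is {\bf rational} if it is parallel to an integer vector. The slopes of the plane-like solutions with direction $e$ form the {\bf pinning interval}
$$
I(e)=[\Qr(e),\Qa(e)],
$$
whose endpoints correspond to the receding and advancing contact angles. We shall use the following facts from Feldman \cite{F}, which builds on \cite{CL,Kim}; see also \cite[Section 7]{FK}.

\begin{itemize}
\item[(P1)] One has $q_0\le\Qr\le\bar Q\le\Qa\le q_1$. The function $\Qa$ is upper semicontinuous, and $\Qr$ is lower semicontinuous.
\item[(P2)] The slopes $\Qa(e)$ and $\Qr(e)$ are attained by Birkhoff solutions.
\item[(P3)] A plane-like supersolution with direction $e$ has slope at most $\Qa(e)$, and a plane-like subsolution has slope at least $\Qr(e)$.
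\end{itemize}

Property (P3) comes from Perron's method, with a multiple of a solution from (P2) as the opposite barrier.

The endpoints need not be continuous. If $Q$ depends only on $x_d$, then $I(e)=[q_0,q_1]$ when $e$ is vertical, while $I(e)=\{\bar Q\}$ for all other $e$. The same effect is familiar for waves on lattices, and we borrow its name from that subject.

\head{Definition.} {\bf Crystallographic pinning} occurs at $e$ for $\Qa$, respectively for $\Qr$, if
$$
\limsup_{e'\to e,\ e'\ne e}\Qa(e')<\Qa(e),\qquad\hbox{respectively}\qquad
\liminf_{e'\to e,\ e'\ne e}\Qr(e')>\Qr(e).
$$

Such jumps matter because they produce facets in the macroscopic free boundary, as Caffarelli and Lee \cite{CL} discovered in a convex setting. They are the proposed explanation of the polygonal drops seen on patterned surfaces \cite{F,FSm}. Feldman and Smart \cite{FSm} solved a lattice analog of \eqref{B} explicitly and found a jump at every rational direction. For \eqref{B} itself, Feldman \cite[Theorem 1.1]{F} proved continuity at irrational directions when $d=2$, and gave special media with discontinuities. He stated there the expectation that a generic medium behaves like the lattice model. More recently, Feldman and Kim \cite{FK} obtained the asymptotics of $I(e)$ at a fixed rational direction for dilute arrays of defects, and showed that $I(e)$ is nontrivial for an open class of defects. Discontinuities have also been computed numerically for the full capillary problem \cite{LFO}. To our knowledge no criterion for a jump was known for a general coefficient $Q$, and the prediction remained open even in the plane.

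Our aim is to decide, at each rational direction, whether crystallographic pinning occurs. We make one assumption, which serves only to guarantee that free boundaries are regular.

\head{Condition A.} Either $2\le d\le6$, or else $q_1\le(1+\eps_d)q_0$, where $\eps_d>0$ is the dimensional constant fixed in Lemma 2.4.

\head{Theorem 1.1.} {\it Assume Condition A, and let $e$ be rational. Put $\Gamma_+=\Qa(e)-\bar Q$ and $\Gamma_-=\bar Q-\Qr(e)$. There is a constant $C$, depending only on $d$, $e$, $q_0$, and $\|Q\|_{C^2}$, such that
\begin{align*}
\limsup_{e'\to e,\ e'\ne e}\Qa(e')&\le\Qa(e)-\exp(-C/\Gamma_+)\qquad\hbox{if }\Gamma_+>0,\\
\liminf_{e'\to e,\ e'\ne e}\Qr(e')&\ge\Qr(e)+\exp(-C/\Gamma_-)\qquad\hbox{if }\Gamma_->0.
\end{align*}
An endpoint which equals $\bar Q$ at $e$ is continuous there. In particular, the pinning interval is discontinuous at $e$ if and only if $I(e)$ is not a single point.}

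\head{Theorem 1.2.} {\it Let $2\le k\le\infty$, and let $C^k_+$ be the set of positive $\Z^d$-periodic functions of class $C^k$, with the $C^k$ topology. The set
$$
\mathcal G=\{Q\in C^k_+\;|\;\Qr(e)<\bar Q<\Qa(e)\hbox{ for every rational }e\}
$$
is residual in $C^k_+$. If $Q\in\mathcal G$ satisfies Condition A, then crystallographic pinning occurs for both endpoints at every rational direction. If $d=2$ and $Q\in\mathcal G$, then the discontinuities of each endpoint are exactly the rational directions.}
\medskip

This settles the prediction of \cite{F} in the physical dimension $d=2$. For $d\ge3$ that prediction also concerns irrational directions which satisfy some rational relation. We do not treat these, nor media of high contrast with $d\ge7$.

Condition A enters only through the next result.

\head{Proposition 1.3.} {\it Assume Condition A. There is a constant $L$, depending only on $d$, $q_0$, and $\|Q\|_{C^2}$, with the following property. For every $e\in S^{d-1}$ and every $\alpha\in(\Qr(e),\Qa(e))$ there is a Birkhoff solution $u$ with direction $e$ and slope $\alpha$, such that $\Omega=\Omega(u)$ is a $C^2$ domain, $u\in C^2(\overline\Omega)$, and
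$$
|\nabla u|+|D^2u|\le L\ \hbox{ in }\Omega,\qquad \partial\Omega\subseteq\{|x\cdot e|\le L\}.
$$}

We call such a solution a {\bf regular front}. For $d\le6$ the construction uses two rigidity theorems for \eqref{B} with $Q$ constant.

\begin{itemize}
\item[(R1)] Every nonzero one-homogeneous minimizer is a half-plane solution. This is \cite{AC} for $d=2$, \cite{CJK} for $d=3$, \cite{JS} for $d=4$, and \cite{OAI} for $d=5,6$.
\item[(R2)] Every entire classical stable solution satisfies $D^2u=0$ in $\Omega(u)$. See \cite{KW} for $d=2$, \cite{CFFS} for $d=3$, \cite{FRS} for $d=4$, and \cite{LZ} for $d=5,6$.
\end{itemize}

The papers \cite{CFFS,FRS,LZ,OAI} are recent and are cited as preprints. None of them is needed when $d=2$ or when the contrast is low.

Our strategy comes from Hoffman and Mallet-Paret \cite{HMP}, who proved crystallographic pinning in the axis directions for generic bistable equations on $\Z^2$. They observed that if the threshold does not jump, then slightly tilted fronts converge to a heteroclinic connection between two fronts which are themselves at the threshold. They excluded this connection by showing that a threshold front cannot be approached from both sides. Their proof of the last step uses a center manifold and a nondegeneracy condition.

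We replace the center manifold by the long-range elasticity of the contact line \cite{JdG}. A heteroclinic connection is a step in the free boundary, and at distance $r$ behind the step it raises the local slope by an amount of order $1/r$. There we cut out one period of the solution and close it up into a periodic supersolution. The slope lost in doing so is proportional to the increment of the solution over that period. The increments are summable and $1/r$ is not, so somewhere the gain exceeds the loss. The limiting slope therefore lies strictly below $\Qa(e)$. No spectral information and no nondegeneracy condition is required.

Section 2 constructs regular fronts. Section 3 proves a Harnack inequality for their increments, and shows that the increments cannot all be small unless the slope is close to $\bar Q$. Section 4 carries out the closing argument, which yields an oblique derivative inequality in a half-space. In Section 5 we pass to the heteroclinic limit and prove Theorem 1.1. Section 6 contains the proof of Theorem 1.2.

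\section{The Proof of Proposition 1.3}

Fix $e$ and $\alpha\in(\Qr(e),\Qa(e))$. We minimize $J$ between strict barriers, as in \cite{F}, and obtain the Birkhoff property from least minimizers, as in \cite{CdlL}.

\head{Lemma 2.1.} {\it There are Lipschitz Birkhoff functions $\uu\le\ou$ with direction $e$ and slope $\alpha$, respectively subharmonic and superharmonic where positive, such that $\ou\ge\uu+1$ on $\overline{\Omega(\uu)}$ and the following hold.

{\rm(a)} For each $x_0\in\partial\Omega(\ou)$ there are a unit vector $\nu$ and $b\in(0,Q(x_0))$ such that $\ou$ vanishes on some ball $B_\rho(x_0-\rho\nu)$ and $\ou(x)\le b((x-x_0)\cdot\nu)_++o(|x-x_0|)$.

{\rm(b)} For each $x_0\in\partial\Omega(\uu)$ there are a unit vector $\nu$ and $b>Q(x_0)$ such that $\uu(x)\ge b((x-x_0)\cdot\nu)_+-o(|x-x_0|)$.}

\head{Proof.} Let $w_+$ and $w_-$ be the solutions in (P2) with slopes $\Qa(e)$ and $\Qr(e)$. They are Lipschitz \cite[Lemma 11.19]{CS}. Put $\lambda_+=\alpha/\Qa(e)<1$ and $\lambda_-=\alpha/\Qr(e)>1$. Choose $\rho>0$ so that $\lambda_+Q(y)<Q(x)<\lambda_-Q(y)$ whenever $|x-y|\le\rho$, and set
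$$
\ou(x)=\lambda_+\min_{|y-x|\le\rho}w_+(y),\qquad \uu(x)=\lambda_-\max_{|y-x|\le\rho}w_-(y).
$$
A lattice translation of $w_+$ gives the ordering. Only (a) and (b) need further proof.

If $x_0\in\partial\Omega(\ou)$, then $B_\rho(x_0)$ lies in $\Omega(w_+)$ and touches its boundary at a point $y_0=x_0-\rho\nu$. By \cite[Lemma 11.17]{CS} and the supersolution condition, $w_+$ has a nontangential linear expansion at $y_0$ with slope at most $Q(y_0)$. Now $\ou(x)\le\lambda_+w_+(x-\rho\nu)$, which gives (a) in nontangential regions. Elsewhere (a) holds because $\ou$ is Lipschitz and vanishes on $B_\rho(y_0)$.

If $x_0\in\partial\Omega(\uu)$, then $B_\rho(x_0)$ touches $\Omega(w_-)$ from outside at a point $y_0=x_0+\rho\nu$. There $w_-$ has a linear expansion with slope at least $Q(y_0)$, and (b) follows from $\uu(x)\ge\lambda_-w_-(x+\rho\nu)$. \qed

\head{Lemma 2.2.} {\it Let $B$ be a ball, $\varphi\in C^2(\overline B)$, and $0\le w\in H^1(B)$.

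{\rm(a)} If $\Delta\varphi<0$ and $|\nabla\varphi|\le Q$ in $B$, and $w\le\varphi_+$ on $\partial B$, then $J(w\wedge\varphi_+;B)<J(w;B)$ unless $w\le\varphi_+$ in $B$.

{\rm(b)} If $\Delta\varphi>0$ and $|\nabla\varphi|\ge Q$ in $B$, and $w\ge\varphi_+$ on $\partial B$, then $J(w\vee\varphi_+;B)<J(w;B)$ unless $w\ge\varphi_+$ in $B$.}

\head{Proof.} Let $W=w\vee\varphi_+$ in case (a) and $W=w\wedge\varphi_+$ in case (b). Almost everywhere,
$$
E(W)-E(\varphi_+)\ge2\nabla\varphi\cdot\nabla(W-\varphi_+).
$$
This follows from convexity where $W$ and $\varphi$ are both positive, and from the bound on $|\nabla\varphi|$ where just one of them is. Hence $J(W)-J(\varphi_+)\ge-2\int(W-\varphi_+)\Delta\varphi$, which is positive unless $W=\varphi_+$. Both claims now follow from the identity
\begin{equation}\label{mod}
J(w\wedge w')+J(w\vee w')=J(w)+J(w').
\end{equation}
\qed

\head{Lemma 2.3.} {\it There is a continuous Birkhoff function $u$ with $\uu\le u\le\ou$, which is harmonic in $\Omega(u)$ and minimizes $J$ in a small ball about each point of $\partial\Omega(u)$. Moreover, if $0\le\varphi\in C_c^\infty(B)$ for a ball $B$, then $J((u-t\varphi)_+;B)\ge J(u;B)$ for small $t>0$.}

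\head{Proof.} For a ball $B$, minimize $J(\cdot\,;B)$ among functions $\uu\le w\le\ou$ which equal $\uu$ outside $B$. By \eqref{mod} and compactness there is a least minimizer $u_B$. By \eqref{mod} again, $u_B$ does not decrease when the ball is enlarged or the obstacles are raised. In particular $u_B\le u_{B+k}(\cdot+k)$ if $k\in\Z^d$ and $k\cdot e\ge0$. Thus the increasing limit $u$ of $u_{B_n(0)}$ is Birkhoff.

The constraint is preserved by convex combinations, so the usual cutoff argument shows that $u$ minimizes $J$ between the obstacles in every ball. Let $h$ be the harmonic replacement of $u$ in a ball of radius $r$. Comparison with $(h\vee\uu)\wedge\ou$ gives $\int|\nabla(u-h)|^2\le Cr^d$, and so $u$ is H\"older continuous by Morrey's lemma.

We claim that
\begin{equation}\label{nocontact}
u<\ou\ \hbox{ on }\overline{\Omega(u)},\qquad u>\uu\ \hbox{ on }\overline{\Omega(\uu)}.
\end{equation}
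Suppose first that $x_0\in\overline{\Omega(u)}$ and $\ou(x_0)=0$. Then $x_0\in\partial\Omega(\ou)$, and $\uu$ vanishes near $x_0$. Take $\nu$ and $b$ from Lemma 2.1(a), and write $x-x_0=x_T+x_\nu\nu$ with $x_T\perp\nu$. Fix $b'\in(b,Q(x_0))$ and a small $\kappa>0$, and let
\begin{equation}\label{test}
\varphi=b'\Big(x_\nu+\frac\kappa r\big(|x_T|^2-d\,x_\nu^2\big)-\frac{\kappa r}2\Big).
\end{equation}
For small $r$ we have $\Delta\varphi<0$ and $|\nabla\varphi|<Q$ in $B_r(x_0)$. On the sphere $\partial B_r(x_0)$,
$$
\varphi=b'\big(x_\nu-\kappa(d+1)x_\nu^2/r+\kappa r/2\big).
$$
This exceeds $\ou$ where $x_\nu\ge-\kappa r/4$, and $\ou$ vanishes on the rest of the sphere. Since $u\wedge\varphi_+$ is admissible, Lemma 2.2(a) gives $u\le\varphi_+$ in the ball. Thus $u$ vanishes near $x_0$, a contradiction.

Suppose next that $x_0\in\overline{\Omega(\uu)}$ and $u(x_0)=0$. Take $\nu$ and $b$ from Lemma 2.1(b), and use \eqref{test} with $b'\in(Q(x_0),b)$ and with $-\kappa$ in place of $\kappa$. Then $\varphi_+\le\uu$ on the sphere, and $u\vee\varphi_+$ is admissible because $\ou(x_0)\ge1$. Lemma 2.2(b) gives $u(x_0)\ge\varphi(x_0)>0$, again a contradiction.

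Finally, near a point where $u=\ou>0$, small downward variations are admissible, and so $u$ is subharmonic there. By the strong maximum principle $u=\ou$ on a whole component of $\Omega(\ou)$. A boundary point of this component falls under the first case. In the same way, a point where $u=\uu>0$ leads to the second case. This proves \eqref{nocontact}.

It follows that $u$ is harmonic in $\Omega(u)$, and that $(u-t\varphi)_+$ is admissible for small $t$. In a small ball about a point of $\partial\Omega(u)$ we have $\uu=0$ and $u\le c\le\ou$ for some constant $c$. Truncating a competitor at the levels $0$ and $c$ makes it admissible and does not increase its energy. \qed
\medskip

In particular $u$ is a viscosity solution, and $|\nabla u|\le C(d)q_1$ by \cite[Lemma 11.19]{CS}.

We record a consequence of a bound $|D^2u|\le L$ in $\Omega=\Omega(u)$, for a solution with $C^2$ free boundary. Let $\nu$ be the inner normal at $x_0\in\partial\Omega$, and let $r_0=\min\{1,q_0/(2L)\}$. Taylor's formula along segments issuing from $x_0$ gives
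\begin{equation}\label{ball}
B_{r_0}(x_0+r_0\nu)\subseteq\Omega,\qquad \partial_\nu u(x_0+t\nu)\ge q_0/2\quad\hbox{for }0\le t\le r_0.
\end{equation}
The curvature of $\partial\Omega$ is at most $L/q_0$. Thus the sheet of $\partial\Omega$ through $x_0$ is a graph of uniform size, with a uniform one-sided neighborhood in $\Omega$. Two sheets may be arbitrarily close across the zero set, but this will cause no difficulty.

\head{Lemma 2.4.} {\it Under Condition A, the function $u$ of Lemma 2.3 has a $C^2$ free boundary and belongs to $C^2(\overline\Omega)$. Moreover $|D^2u|$ is bounded in $\Omega$ in terms of $d$, $q_0$, and $\|Q\|_{C^2}$.}

\head{Proof.} Consider first the case of low contrast. Say that $u$ is $\eps$-flat in $B_r(x_0)$, where $x_0\in\partial\Omega$, if $u/\alpha$ lies there between the functions $((x-x_0)\cdot\nu\pm\eps r)_+$ for some unit vector $\nu$. De Silva's improvement of flatness \cite{DS} gives a dimensional $\theta\in(0,1)$ with the following property for all small $\eps$. If $|Q/\alpha-1|\le\eps^2$, then $\eps$-flatness in $B_r(x_0)$ implies $\eps/2$-flatness in $B_{\theta r}(x_0)$. Fix such an $\eps$, small enough for the regularity theorem \cite[Theorem 1.1]{DS}, and put $\eps_d=\eps^2$. By (P1) we have $|Q/\alpha-1|\le\eps^2$. As $u$ is plane-like, it is $\eps$-flat in all large balls about $x_0$, and hence at a geometric sequence of radii tending to zero. The regularity theorem gives uniform $C^{1,\gamma}$ estimates, and the hodograph transform \cite{KN} gives uniform $C^{2,\gamma}$ estimates.

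Now let $d\le6$. Blow-ups of $u$ at free boundary points are homogeneous minimizers with constant coefficient \cite{AC,W}. By (R1) and \cite{DS,KN}, the free boundary and $u$ are locally $C^{2,\gamma}$. Expanding $J((u-t\varphi)_+)$ to second order in $t$ yields the stability inequality
\begin{equation}\label{stab}
\int_\Omega|\nabla\varphi|^2\ge\int_{\partial\Omega}\frac{\partial_\nu Q-\partial^2_{\nu\nu}u}{Q}\,\varphi^2.
\end{equation}
Replacing $\varphi$ by $|\varphi|$, we see that it holds for all Lipschitz $\varphi$ with compact support.

We obtain the uniform bound by the blow-up argument of \cite{KW,CFFS}. If the bound fails along a sequence $(Q_n,u_n)$, then the usual point selection gives $x_n\in\overline{\Omega(u_n)}$ and $R_n\to\infty$ such that
$$
\lambda_n=|D^2u_n(x_n)|\to\infty,\qquad |D^2u_n|\le2\lambda_n\ \hbox{ in }\Omega(u_n)\cap B_{R_n/\lambda_n}(x_n).
$$
Interior estimates place $x_n$ within $C/\lambda_n$ of the free boundary. Consider the functions $\lambda_nu_n(x_n+x/\lambda_n)$. Along a subsequence their coefficients converge in $C^2_{\rm loc}$ to a constant $q$, and they converge to a Lipschitz supersolution $u_\infty$. By \eqref{ball} and Schauder estimates in hodograph coordinates, each sheet of the free boundary converges in $C^2$, as does the function on its positive side. Thus $u_\infty$ is harmonic where positive, with $|\nabla u_\infty|=q$ on each limiting sheet. Two limiting sheets can meet only tangentially, with opposite normals. Moreover $D^2u_\infty\not\equiv0$ in some component $\Omega_\infty$ of $\Omega(u_\infty)$.

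We have $M=\sup|\nabla u_\infty|\le q$. Otherwise, rescale $u_\infty$ about points where $|\nabla u_\infty|\to M$, by their distance to the zero set. By the strong maximum principle the limit is affine with slope $M$ in the unit ball, and it vanishes at a point of the unit sphere. This violates the supersolution condition.

It follows that the mean curvature $-\partial^2_{\nu\nu}u_\infty/q$ of the zero set is nonnegative on every sheet. On the sheets bounding $\Omega_\infty$ it is positive, by Hopf's lemma for the nonconstant subharmonic function $|\nabla u_\infty|^2$. But if two sheets touch, with the zero set between them, then the sum of their mean curvatures at that point is at most zero. So the sheets bounding $\Omega_\infty$ touch no others, and $u_\infty1_{\Omega_\infty}$ is an entire classical solution. It is stable by \eqref{stab}, which contradicts (R2). \qed

\head{Proof of Proposition 1.3.} It remains to confine the free boundary to a slab. Let $y_0=\inf\{x\cdot e\;|\;u(x)>0\}$ and $y_1=\sup\{x\cdot e\;|\;u(x)=0\}$. By the Birkhoff property, each ball of radius $\sqrt d$ centered in the slab $y_0+\sqrt d<x\cdot e<y_1-\sqrt d$ meets both $\Omega$ and its complement. Hence $u\le C$ in this slab. The measure $\Delta u$ is $Q$ times surface measure on $\partial\Omega$, so it has mass at least $c$ in the unit ball about any point of $\partial\Omega$. If the slab contains a ball $B_{2r}$ with $r$ large, then testing $\Delta u$ with a cutoff function gives $cr^d\le Cr^{d-2}$. Thus $y_1-y_0\le C$, and a lattice translation finishes the proof. \qed

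\section{Increments of a Tilted Front}

In Sections 3 through 5 we assume Condition A and fix a rational direction $e$. Let $\tau_1,\dots,\tau_{d-1}$ be a basis of the lattice $\Lambda=\Z^d\cap e^\perp$. The constants $c$ and $C$ depend only on $d$, $q_0$, $\|Q\|_{C^2}$, and this basis.

Let $u$ be a regular front with slope $\alpha$ and direction $e'$, where $e\cdot e'\ge3/4$, and let $\Omega=\Omega(u)$. After changing the signs of some $\tau_i$, we have $\tau_i\cdot e'\ge0$ for all $i$. The {\bf increments} of $u$ are the functions
$$
w_i=u(\cdot+\tau_i)-u\ge0.
$$

Let $P=\{\sum s_i\tau_i\;|\;0\le s_i<1\}$. Fix $0\le\chi_0\in C_c^\infty(e^\perp)$ with integral one, supported in the unit ball, and put $\chi=\chi_0*1_P$. Then $\sum_{k\in\Lambda}\chi(\cdot+k)=1$. Let $D=1+\sum|\tau_i|$ and $R=D+2$. The function $\chi$ vanishes for $|x|\ge D$, and every point of $e^\perp$ is within $D$ of $\Lambda$.

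The function $u-\alpha\,x\cdot e'$ is bounded and harmonic in $\{x\cdot e'>L\}$. The maximum principle therefore gives
\begin{equation}\label{far}
|u-\alpha\,x\cdot e'|\le C,\qquad|\nabla u-\alpha e'|\le\frac{C}{x\cdot e'}\qquad\hbox{for }x\cdot e'\ge L+1.
\end{equation}
Fix a constant $H>L+3R+5$ so large that $u\ge1$ and $\partial_eu\ge q_0/2$ for $x\cdot e'\ge H-R-3$. We set
$$
\Pi=\{x\cdot e'=H\}.
$$

\head{Lemma 3.1.} {\it The following hold for $u$, and likewise for each $u(\cdot+\tau_i)$.

{\rm(a)} $\big||\nabla u|-Q\big|\le Cu$ in $\overline\Omega$.

{\rm(b)} Each $x\in\Omega$ with $x\cdot e'<H$ can be joined to $\Pi$ by a path in $B_C(x)$ on which $u\ge\min\{u(x),c\}$.}

\head{Proof.} Let $t(x)=\dist(x,\partial\Omega)$ for $x\in\Omega$, and let $c_0=q_0r_0/2$. By \eqref{ball}, $u\ge q_0t/2$ where $t\le r_0$. In the set $\{t>r_0\}$ the function $(c_0-u)_+$ is bounded and subharmonic, and it vanishes on the boundary and outside a slab. It is therefore zero. Thus $u\ge c\min\{t,1\}$, and (a) follows from the Hessian bound.

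For (b), if $t(x)<r_0$, move along the normal through $x$ until $t=r_0$. The function $u$ increases along this segment. So we may assume that $u(x)\ge c_0$. Let $\xi_T$ denote the component of $\xi-x$ orthogonal to $e'$. Let $G$ be the component containing $x$ of
$$
\{\xi\;|\;u(\xi)>c_0/2,\ \ \xi\cdot e'<H,\ \ |\xi_T|<\rho\}.
$$
If $\overline G$ does not meet $\Pi$, then by the maximum principle
$$
u(\xi)-c_0/2\le C\rho^{-2}\big(|\xi_T|^2+(d-1)(H^2-(\xi\cdot e')^2)\big)\qquad\hbox{in }G.
$$
This is false at $\xi=x$ when $\rho$ is a large constant. \qed

\head{Proposition 3.2.} {\it Each increment $w=w_i$ satisfies
\begin{equation}\label{robin}
|\partial_\nu w|\le Cw\qquad\hbox{on }\partial\Omega,
\end{equation}
where the derivative is taken from within $\Omega$. For every $r>0$ there is a constant $C_r$ such that
\begin{equation}\label{harn}
\sup_{B_r(z)}w\le C_r\,w(z)\qquad\hbox{for all }z\in\Pi.
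\end{equation}
In particular $\sup_{\R^d}w\le C\sup_\Pi w$.}

\head{Proof.} Let $v=u(\cdot+\tau_i)$. As $\Omega\subseteq\Omega(v)$, the function $w$ is harmonic in $\Omega$, with first and second derivatives bounded by $2L$. Fix $x\in\partial\Omega$. It suffices to prove \eqref{robin} when $w(x)$ is small.

Let $\theta$ be a unit tangent vector at $x$ and let $0<t\le r_0$. The points $x+t\nu$ and $x+t\theta+t^2\nu/r_0$ lie in the closure of the ball in \eqref{ball}. Since $w\ge0$ at these points, Taylor's formula gives
$$
-t\,\partial_\nu w(x)\le w(x)+Ct^2,\qquad t\,|\nabla_Tw(x)|\le w(x)+Ct^2,
$$
where $\nabla_T$ is the tangential gradient. Optimizing in $t$, we obtain $\partial_\nu w\ge-C\sqrt w$ and $|\nabla_Tw|^2\le Cw$ at $x$. Now $v(x)=w(x)$, so Lemma 3.1(a) for $v$ gives
$$
(Q+\partial_\nu w)^2+|\nabla_Tw|^2=|\nabla v|^2=Q^2+O(w).
$$
As $Q+\partial_\nu w>0$, this proves \eqref{robin}.

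We turn to \eqref{harn}. Let $x\in B_r(z)$. If $x\cdot e'\ge H$, the interior Harnack inequality applies. It also applies if $x\in\Omega$ is at a definite distance from $\partial\Omega$, because the path of Lemma 3.1(b) then stays a definite distance from $\partial\Omega$.

Next suppose that $x\in\overline\Omega$ is near $\partial\Omega$. By \eqref{robin}, $\partial_\nu w=\beta w$ on $\partial\Omega$, with $\beta$ bounded and measurable. Flatten the sheet nearest to $x$, extend $\beta$ constantly in the normal variable, and write the boundary term of the weak formulation as the integral of a normal derivative. After even reflection, $w$ solves a uniformly elliptic equation in divergence form with bounded coefficients. Moser's Harnack inequality \cite[Theorem 8.20]{GT} then compares $w(x)$ with a value at a definite distance from $\partial\Omega$.

Finally, suppose that $u(x)=0<v(x)$. Apply Lemma 3.1(b) to $v$. The resulting path ends in $\Omega$, so it meets $\partial\Omega$ at a point $\tilde x\in B_C(x)$. There
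$$
w(\tilde x)=v(\tilde x)\ge\min\{v(x),c\}\ge c'w(x),
$$
since $v(x)\le C$. The previous case now applies to $\tilde x$, and \eqref{harn} is proved.

The last assertion follows from \eqref{harn} below $\Pi$, since $w=0$ for $x\cdot e'\le-H$. Above $\Pi$ it follows from the maximum principle. \qed
\medskip

The next result shows that a tilted front whose slope differs from $\bar Q$ contains a step of definite size, however small the tilt.

\head{Proposition 3.3.} {\it If $\tau_i\cdot e'>0$, then $|\alpha-\bar Q|\le C\sup w_i$.}

\head{Proof.} Write $\tau=\tau_i$, $\ell=\tau\cdot e'$, $v=u(\cdot+\tau)$, $w=v-u$, and $A=\Omega(v)\setminus\Omega$. Take $0\le\theta\in C_c^\infty(\R^d)$ whose integral over the hyperplane $x\cdot e'=0$ is one. Put $\zeta(x)=\theta(x/\rho)$. We let $\rho\to\infty$ with $u$ fixed, and write $\simeq$ for equality up to $o(\rho^{d-1})$.

By \eqref{far}, the functions $E(u)(\rho\,\cdot)$ converge weakly to $(\alpha^2+\bar Q^2)1_{\{x\cdot e'>0\}}$. As $Q$ is periodic, we have
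$$
\int\zeta\,(E(v)-E(u))=\int(\zeta(\cdot-\tau)-\zeta)\,E(u)\simeq(\alpha^2+\bar Q^2)\,\ell\rho^{d-1}.
$$
In the same way,
\begin{equation}\label{vol}
\int_A\zeta\simeq\ell\rho^{d-1}.
\end{equation}
Note that $w=0$ on $\partial\Omega(v)$, and that $w\to\alpha\ell$ as $x\cdot e'\to\infty$. Integration by parts therefore gives
$$
\int\zeta\,(|\nabla v|^2-|\nabla u|^2)=-\int w\,\nabla\zeta\cdot\nabla(u+v)-\int_{\partial\Omega}\zeta wQ
\simeq2\alpha^2\ell\rho^{d-1}-\int_{\partial\Omega}\zeta wQ.
$$
Combining these relations, we find that
\begin{equation}\label{X}
X:=\int_A\zeta Q^2-\int_{\partial\Omega}\zeta wQ\simeq(\bar Q^2-\alpha^2)\,\ell\rho^{d-1}.
\end{equation}
In particular $\int_{\partial\Omega}\zeta w\le C\ell\rho^{d-1}$ for large $\rho$, by \eqref{vol}.

On the other hand, $A$ lies in a slab and $v\Delta v=0$, so that
$$
\int_A\zeta|\nabla v|^2=\int_{\partial\Omega}\zeta\,v\,\partial_\nu v+O(\rho^{d-2}).
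$$
On $\partial\Omega$ we have $v=w$ and $\partial_\nu v=Q+\partial_\nu w$. Hence
$$
X\simeq\int_A\zeta\,(Q^2-|\nabla v|^2)+\int_{\partial\Omega}\zeta\,w\,\partial_\nu w.
$$
Since $v=w$ in $A$, Lemma 3.1(a) and \eqref{robin} bound the right side in absolute value by $C(\sup w)\,\ell\rho^{d-1}$. Compare this with \eqref{X}, and divide by $\ell\rho^{d-1}$. \qed

\section{A Reduction to a Half-Space}

We keep the setting of Section 3, and average $u$ over a period by setting
$$
V(x)=\frac1{|P|}\int_{e^\perp}\chi(t)\,u(x+t)\,dt,\qquad\sigma=\tau_1+\dots+\tau_{d-1}.
$$
The function $V$ is harmonic in $\{x\cdot e'>H-3\}$, and $|V-\alpha\,x\cdot e'|\le C$ there. The derivative along $\tau_i$ of the mean of $u$ over a translate of $P$ is the mean of $w_i$ over a face. Thus $\partial_{\tau_i}V(x)$ is an average of $w_i$ over points within $D$ of $x$. By Harnack's inequality,
\begin{equation}\label{mono}
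\partial_{\tau_i}V\ge0,\qquad w_i(z)\le C\,\partial_\sigma V(z)\quad\hbox{for }z\in\Pi.
\end{equation}

The following inequality is the main step of the proof. It ties the local slope of the tilted front to the pinning interval of the untilted direction, with an error that is linear in the local increments. Solutions were sewn together in \cite{F} to pass from one direction to nearby ones. Here we go the other way, and sew a tilted solution to its own translates.

\head{Proposition 4.1.} {\it There is a constant $K$ such that
\begin{equation}\label{oblique}
\Qr(e)-K\,\partial_\sigma V\le\partial_eV\le\Qa(e)+K\,\partial_\sigma V\qquad\hbox{on }\Pi.
\end{equation}}

\head{Proof.} Fix $z\in\Pi$, let $s=\partial_eV(z)$, and take any $\delta>\partial_\sigma V(z)$. We show that $\Qr(e)-C\delta\le s\le\Qa(e)+C\delta$. Since $q_0/2\le s\le L$, we may assume that $\delta$ is smaller than a constant of our choice.

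Use the coordinates $x=z+x'+ye$, with $x'\in e^\perp$, and let $Y=4H$. In the cylinder $|x'|\le R$, the function $u$ is harmonic and at least one for $y\ge-3$, and it vanishes for $y\le1-Y$. Let $k\in\Lambda$, and suppose that $|x'|\le R$ and $|x'+k|\le R$. Then $k$ is a sum of a bounded number of the vectors $\pm\tau_i$, and so
\begin{equation}\label{inc}
|u(x'+k,y)-u(x',y)|\le C\delta\,(1+y_+)^N\qquad\hbox{for }y\ge-Y,
\end{equation}
for some constant $N$. For bounded $y$ this follows from \eqref{harn} and \eqref{mono}. For large $y$ it follows from Harnack's inequality in the half-space above $\Pi$.

We first construct a $\Lambda$-periodic harmonic function $h$ on $\{y>-2\}$ such that
\begin{equation}\label{h}
h-sy\ \hbox{ is bounded},\qquad|h-u|\le C\delta\quad\hbox{for }|x'|\le R,\ |y|\le1.
\end{equation}
Let $p(x',y)=\sum_{k\in\Lambda}\chi(x'+k)\,u(x'+k,y)$. This function is periodic, and
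$$
p-u=\sum_{k\in\Lambda}\chi(x'+k)\,\big(u(x'+k,y)-u(x',y)\big).
$$
By \eqref{inc} and interior estimates, $p-u$ and its derivatives up to order two are $O(\delta(1+y_+)^N)$ for $|x'|\le D$ and $y\ge-2$. Hence the periodic function $F=\Delta p$ obeys the same bound on $\{y\ge-2\}$.

The Laplacian on $(e^\perp/\Lambda)\times\R$ has the fundamental solution $|y|/(2|P|)+G_0$. Here $G_0$ is integrable, decays exponentially in $|y|$, and has mean zero on each cross-section. Denote cross-sectional means by a bar, and set
$$
G=G_0*(F\,1_{\{y>-2\}})+\int_0^y(y-t)\,\bar F(t)\,dt,\qquad h=p-G.
$$
Then $\Delta G=F$ and $|G|\le C\delta(1+y_+)^{N+2}$ for $y>-2$, and $\bar G'(0)=0$. So $h$ is periodic and harmonic, with polynomial growth. By Fourier series it differs by a bounded function from $\bar h'(0)\,y$, and $\bar h'(0)=\bar p'(0)=s$. Together with \eqref{inc}, this proves \eqref{h}.

Next we construct a periodic supersolution near the free boundary. On the set $Z=\{|x'|\le R,\ -Y\le y\le2\}$ define
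$$
\varphi=1+R^2-|x'|^2+d\,y^2,\qquad f=(u-K_1\delta\varphi)_+,
$$
where $K_1$ is a large constant. The function $\varphi$ is positive and subharmonic, so $f$ is superharmonic where it is positive. At a free boundary point of $f$ we have $u=K_1\delta\varphi>0$. Thus $u$ is smooth near that point, and Lemma 3.1(a) gives
\begin{equation}\label{grad}
\big||\nabla(u-K_1\delta\varphi)|-Q\big|\le C\delta
\end{equation}
there. Therefore $f$ is a supersolution for the coefficient $(1+C\delta)Q$. For $-Y\le y\le2$ let
$$
U_1(x',y)=\min\{f(x'+k,y)\;|\;k\in\Lambda,\ |x'+k|\le R\},
$$
and let $U_1=0$ for $y<-Y$.

The terms with $|x'+k|\ge R-1$ are redundant in this minimum. Indeed, choose $k'\in\Lambda$ with $|x'+k'|\le R-2$. Then $\varphi(x'+k',y)\ge\varphi(x'+k,y)+1$, and so $f(x'+k',y)\le f(x'+k,y)$ by \eqref{inc}, if $K_1$ is large. It follows that $U_1$ is locally the minimum of a fixed finite set of translates of $f$. As $Q$ is $\Lambda$-periodic, $U_1$ is a periodic supersolution in $\{y<2\}$ for the coefficient $(1+C\delta)Q$. Also $|U_1-u|\le C\delta$ in $Z$.

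We now join $U_1$ to $h$. By \eqref{h}, for a large constant $K_2$ the function $\tilde h=h-K_2\delta y$ satisfies $\tilde h>U_1$ at $y=-1$ and $\tilde h<U_1$ at $y=1$. For small $\delta$, both functions are positive on $\{|y|\le1\}$, and $s-K_2\delta>0$. By the minimum principle $\tilde h$ is then positive for all $y\ge-1$. Define
$$
U=\begin{cases}U_1,&y\le-1,\\ \min\{U_1,\tilde h\},&|y|\le1,\\ \tilde h,&y\ge1.\end{cases}
$$
Then $U/(1+C\delta)$ is a plane-like supersolution of \eqref{B} with direction $e$ and slope $(s-K_2\delta)/(1+C\delta)$. Property (P3) gives $s\le\Qa(e)+C\delta$.

For the lower bound use instead
$$
\varphi=1+d\,Y^2+|x'|^2-d\,y^2,
$$
which is positive and superharmonic on $Z$. By \eqref{grad}, $f=(u-K_1\delta\varphi)_+$ is now a subsolution for the coefficient $(1-C\delta)Q$. Replace each minimum by a maximum, and take $\tilde h=h+K_2\delta y$. The outer terms are again redundant, since $\varphi(x'+k',y)\le\varphi(x'+k,y)-1$. We obtain a plane-like subsolution of \eqref{B} with slope $(s+K_2\delta)/(1-C\delta)$, and (P3) gives $s\ge\Qr(e)-C\delta$. \qed

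\section{The Proof of Theorem 1.1}

We now let the tilt tend to zero, keeping one step in view. Write $y=x\cdot e$.

\head{Proposition 5.1.} {\it Suppose that $e_n\to e$ with $e_n\ne e$, and that $\alpha_n\in(\Qr(e_n),\Qa(e_n))$ converges to $\alpha_*$. For a suitable choice of the signs of the $\tau_i$, there is a harmonic function $g$ on $\{y>-3\}$ with
\begin{equation}\label{g1}
|g|\le C,\qquad\partial_{\tau_i}g\ge0\ \hbox{ for each }i,\qquad\partial_\sigma g(0)\ge c\,|\alpha_*-\bar Q|,
\end{equation}
and such that
\begin{equation}\label{g2}
\Qr(e)-\alpha_*-K\,\partial_\sigma g\le\partial_yg\le\Qa(e)-\alpha_*+K\,\partial_\sigma g\qquad\hbox{on }\{y=0\}.
\end{equation}}

\head{Proof.} Let $u_n$ be regular fronts with directions $e_n$ and slopes $\alpha_n$. Along a subsequence, one choice of signs gives $\tau_i\cdot e_n\ge0$ for all $i$ and $n$. Let $V_n$ and $\Pi_n$ be the objects of Sections 3 and 4 for $u_n$.

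The $\tau_i$ span $e^\perp$ and $e_n\ne\pm e$ for large $n$, so at least one $\tau_i\cdot e_n$ is positive. By Propositions 3.2 and 3.3 and by \eqref{mono}, there are points $z_n\in\Pi_n$ with $\partial_\sigma V_n(z_n)\ge c\,|\alpha_n-\bar Q|$. The functions
$$
g_n(x)=V_n(z_n+x)-V_n(z_n)-\alpha_n\,x\cdot e_n
$$
are harmonic and uniformly bounded in $\{x\cdot e_n>-3\}$. A subsequence converges locally, with all derivatives, to a function $g$. Since $\tau_i\cdot e_n\to0$ and $e\cdot e_n\to1$, the relations \eqref{mono} and \eqref{oblique} pass to the limit and give \eqref{g1} and \eqref{g2}. \qed
\medskip

If $\alpha_*\ne\bar Q$, then $g(t\sigma)$ increases from one limit to a strictly larger one as $t$ runs over $\R$. Thus $g$ is the far field of a heteroclinic connection. The next lemma shows that it cannot exist when $\alpha_*$ is too close to an endpoint of $I(e)$.

\head{Lemma 5.2.} {\it Let $g$ be harmonic in $\{y>-3\}$, with $|g|\le M$ and $\partial_{\tau_i}g\ge0$ for each $i$. Suppose that $a=\partial_\sigma g(0)>0$, and that
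\begin{equation}\label{ob}
\partial_yg\le\delta+K\,\partial_\sigma g\qquad\hbox{on }\{y=0\}
\end{equation}
for some $\delta\in\R$. Then $\delta\ge\exp(-C/a)$, where $C$ depends only on $M$, $K$, and the $\tau_i$.}

\head{Proof.} The derivatives of $g$ are bounded and harmonic in $\{y\ge0\}$, so \eqref{ob} holds throughout this half-space. Consider the ray $\gamma(t)=t(e-(K+1)\sigma)$, which leans toward the low side of the step. Along it,
$$
\frac d{dt}\,g(\gamma(t))\le\delta-\partial_\sigma g(\gamma(t)).
$$
Hence for every $T\ge1$,
\begin{equation}\label{upper}
\int_0^T\partial_\sigma g(\gamma(t))\,dt\le2M+\delta T.
\end{equation}

We next bound the integrand from below. The function $\partial_\sigma g$ is positive and harmonic, so Harnack's inequality gives $g(\sigma)-g(-\sigma)\ge ca$. Let $t\ge1$, and let $\mathcal P_t$ be the Poisson kernel of the half-space at height $t$. Then
$$
g(te+2t\sigma)-g(te-2t\sigma)=\int_{e^\perp}\mathcal P_t(\xi)\,\big(g(\xi+2t\sigma)-g(\xi-2t\sigma)\big)\,d\xi.
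$$
The difference in the integrand is nonnegative. If $\xi=\sum s_i\tau_i$ with all $|s_i|\le t$, then it is at least $g(\sigma)-g(-\sigma)$, by monotonicity in each $\tau_i$. The mass of $\mathcal P_t$ on this set of $\xi$ is positive and independent of $t$. Thus the left side is at least $ca$. By Harnack's inequality at height $t$, it is also at most $Ct\,\partial_\sigma g(\gamma(t))$. We conclude that
$$
\partial_\sigma g(\gamma(t))\ge ca/t\qquad\hbox{for }t\ge1.
$$

Now \eqref{upper} gives $ca\log T\le2M+\delta T$ for all $T\ge1$. This forces $\delta>0$. If $\delta\ge1$ there is nothing more to prove, and otherwise we take $T=1/\delta$. \qed

\head{Proof of Theorem 1.1.} Assume that $\Gamma_+>0$, and let
$$
\alpha_*=\limsup_{e'\to e,\ e'\ne e}\Qa(e'),\qquad\delta=\Qa(e)-\alpha_*.
$$
If $\alpha_*\le\bar Q+\Gamma_+/2$, then $\delta\ge\Gamma_+/2\ge\exp(-2/\Gamma_+)$. Otherwise choose $e_n\to e$ with $e_n\ne e$, and $\alpha_n\in(\bar Q,\Qa(e_n))$ with $\alpha_n\to\alpha_*$. By (P1), $\alpha_n$ is interior to $I(e_n)$. The function $g$ of Proposition 5.1 then satisfies \eqref{ob}, with $a\ge c\,\Gamma_+/2$. Lemma 5.2 gives $\delta\ge\exp(-C/\Gamma_+)$.

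If $\Gamma_->0$, let $\alpha_*$ be the lower limit of $\Qr(e')$ and let $\delta=\alpha_*-\Qr(e)$. We argue in the same way, with $\alpha_n\in(\Qr(e_n),\bar Q)$, and apply Lemma 5.2 to the function $-g(-x',y)$. This function again satisfies \eqref{g1}, and the left inequality of \eqref{g2} becomes \eqref{ob}.

Finally, if $\Qa(e)=\bar Q$, then $\Qa$ is continuous at $e$, because it is upper semicontinuous and nowhere less than $\bar Q$. The same reasoning applies to $\Qr$. \qed

\section{Genericity: The Proof of Theorem 1.2}

In this section we display the dependence of the endpoints on $Q$. Condition A is not needed for the following result.

\head{Proposition 6.1.} {\it For each rational $e$, the sets
$$
\mathcal G_+(e)=\{Q\in C^k_+\;|\;\Qa(e;Q)>\bar Q\},\qquad
\mathcal G_-(e)=\{Q\in C^k_+\;|\;\Qr(e;Q)<\bar Q\}
$$
are open and dense in $C^k_+$.}

\head{Proof.} Suppose that $\lambda^{-1}Q\le Q'\le\lambda Q$ for some $\lambda\ge1$. If $u$ is a solution for either coefficient, then $\lambda^{-1}u$ is a supersolution and $\lambda u$ is a subsolution for the other. By (P3), corresponding endpoints for $Q$ and $Q'$ differ by a factor of at most $\lambda$. The endpoints thus depend continuously on $Q$ in the uniform norm. So does $\bar Q$, and hence both sets are open.

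To prove density, fix $Q$ and let $u$ be a Birkhoff solution with direction $e$ and slope $\Qa(e;Q)$. Its free boundary is closed and nowhere dense, being the boundary of an open set. It is also $\Lambda$-periodic and lies in a slab, so it is compact modulo $\Lambda$. Its image in $\R^d/\Z^d$ is therefore closed and nowhere dense. Choose a smooth periodic function $\psi\ge0$, not identically zero, which vanishes on $\partial\Omega(u)$. For small $t>0$ the coefficient $Q_t=Q-t\psi$ is positive, and $u$ solves \eqref{B} for $Q_t$ as well. Hence
$$
\Qa(e;Q_t)\ge\Qa(e;Q)\ge\bar Q>\bar Q_t,
$$
and so $Q_t\in\mathcal G_+(e)$. For $\mathcal G_-(e)$, use the solution with slope $\Qr(e;Q)$ and the coefficient $Q+t\psi$. \qed

\head{Proof of Theorem 1.2.} The set $\mathcal G$ is the intersection of the countably many sets $\mathcal G_\pm(e)$, and so it is residual in the Baire space $C^k_+$. If $Q\in\mathcal G$, then $\Gamma_+$ and $\Gamma_-$ are positive at every rational direction. Under Condition A, Theorem 1.1 shows that both endpoints jump at each of these directions. When $d=2$, both endpoints are continuous at all other directions by \cite[Theorem 1.1]{F}. \qed

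\begin{thebibliography}{99}

\bibitem{AC} H.~W. Alt and L.~A. Caffarelli, Existence and regularity for a minimum problem with free boundary, {\it J. Reine Angew. Math.} 325 (1981).

\bibitem{CJK} L.~A. Caffarelli, D. Jerison, and C.~E. Kenig, Global energy minimizers for free boundary problems and full regularity in three dimensions, {\it Contemp. Math.} 350 (2004).

\bibitem{CL} L.~A. Caffarelli and K.-A. Lee, Homogenization of oscillating free boundaries: the elliptic case, {\it Comm. Partial Differential Equations} 32 (2007).

\bibitem{CdlL} L.~A. Caffarelli and R. de la Llave, Planelike minimizers in periodic media, {\it Comm. Pure Appl. Math.} 54 (2001).

\bibitem{CS} L.~A. Caffarelli and S. Salsa, {\it A Geometric Approach to Free Boundary Problems}, Amer. Math. Soc., 2005.

\bibitem{CFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, and J. Serra, Global stable solutions to the free boundary Allen--Cahn and Bernoulli problems in 3D are one-dimensional, arXiv:2503.21245.

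\bibitem{DS} D. De Silva, Free boundary regularity for a problem with right hand side, {\it Interfaces Free Bound.} 13 (2011).

\bibitem{F} W.~M. Feldman, Limit shapes of local minimizers for the Alt-Caffarelli energy functional in inhomogeneous media, {\it Arch. Ration. Mech. Anal.} 240 (2021); arXiv:1810.05738.

\bibitem{FK} W.~M. Feldman and I.~C. Kim, The pinning effect of dilute defects, arXiv:2512.11152.

\bibitem{FSm} W.~M. Feldman and C.~K. Smart, A free boundary problem with facets, {\it Arch. Ration. Mech. Anal.} 232 (2019).

\bibitem{FRS} X. Fern\'andez-Real and J. Serra, The stability conjecture for the Bernoulli problem in dimension four, arXiv:2609.05669.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, second edition, Springer, 1983.

\bibitem{HMP} A. Hoffman and J. Mallet-Paret, Universality of crystallographic pinning, {\it J. Dynam. Differential Equations} 22 (2010).

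\bibitem{JS} D. Jerison and O. Savin, Some remarks on stability of cones for the one-phase free boundary problem, {\it Geom. Funct. Anal.} 25 (2015).

\bibitem{JdG} J.~F. Joanny and P.~G. de Gennes, A model for contact angle hysteresis, {\it J. Chem. Phys.} 81 (1984).

\bibitem{KW} N. Kamburov and K. Wang, Nondegeneracy for stable solutions to the one-phase free boundary problem, {\it Math. Ann.} 388 (2024).

\bibitem{Kim} I.~C. Kim, Homogenization of a model problem on contact angle dynamics, {\it Comm. Partial Differential Equations} 33 (2008).

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 4 (1977).

\bibitem{LFO} Z. Lin, W.~M. Feldman, and B. Osting, A domain decomposition method for the directional contact angle hysteresis interval on doubly periodic rough surfaces, arXiv:2609.17811.

\bibitem{LZ} Z. Long and J. Zhou, Global rigidity and the Hessian energy identity for the one-phase Bernoulli problem, arXiv:2611.22799.

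\bibitem{OAI} OpenAI, The critical dimension for one-phase Bernoulli minimizers, preprint, September 2026, github.com/openai/math.

\bibitem{W} G.~S. Weiss, Partial regularity for a minimum problem with free boundary, {\it J. Geom. Anal.} 9 (1999).

\end{thebibliography}

\end{document}
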